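\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newenvironment{proof}{\noindent{\em proof.} }{$\square$\medskip}

\title{The inductive freeness of Shi-Catalan arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a finite Weyl group. Abe and Terao proved that the
$W$-equivariant Shi-Catalan arrangements have free conings. We prove
that these conings are inductively free, for all values of the
parameters, whenever $W$ has no factor of type $E$. In particular this
holds in type $F_4$. We work with a larger family, given by a center and
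one real radius for each $W$-orbit of roots. It also contains the
ideal-Shi arrangements, and we prove that its members have free conings
in every type.
\end{abstract}

\section{Introduction}

Let $V$ be an $\ell$-dimensional Euclidean space and $S$ the symmetric
algebra of $V^*$. Let $W$ be a finite {\bf Weyl group} with root system
$\Phi\subset V^*$, positive system $\Phi_+$ and Weyl arrangement $\A$.
Put $H_{\alpha,j}=\{v\in V\mid\alpha(v)=j\}$. A function on $\Phi$ is
{\bf equivariant} if it is constant on $W$-orbits. For equivariant
functions ${\bf a},{\bf b}:\Phi\to\Z_{\ge0}$ whose difference
${\bf b}-{\bf a}$ takes values in $\{0,1\}$, the arrangement
\[
\A^{[-{\bf a},{\bf b}]}=\{H_{\alpha,j}\mid \alpha\in\Phi_+,\ j\in\Z,\
-{\bf a}_\alpha\le j\le{\bf b}_\alpha\}
\]
is called {\bf Shi-Catalan}. Abe and Terao \cite{AT11} proved that its
coning is free, extending Yoshinaga's theorem \cite{Y} for constant
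${\bf a},{\bf b}$.

\begin{define}
For $p\in V$ and an equivariant function $R:\Phi\to\R_{\ge0}$, put
\[
\A(p,R)=\{H_{\alpha,j}\mid\alpha\in\Phi,\ j\in\Z,\ |j-\alpha(p)|<R_\alpha\}.
\]
For an equivariant $k:\Phi\to\Z_{\ge0}$, we say that $(p,R)$ is
{\bf near $k$} if
\begin{equation}\label{near}
|\alpha(p)|+|R_\alpha-k_\alpha|<1\qquad(\alpha\in\Phi).
\end{equation}
\end{define}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $(p,R)$ is near $k$.

(i) For every $W$, the coning ${\bf c}\A(p,R)$ is free.

(ii) If $W$ has no factor of type $E_6$, $E_7$ or $E_8$, then
${\bf c}\A(p,R)$ is inductively free.
\end{theorem}

Let $p$ be small, regular and dominant. Put $R_\alpha={\bf b}_\alpha$
where ${\bf a}_\alpha<{\bf b}_\alpha$, and
$R_\alpha={\bf b}_\alpha+1/2$ elsewhere. Then
$\A(p,R)=\A^{[-{\bf a},{\bf b}]}$. Also, every ideal of the root poset
has the form $\{\alpha\in\Phi_+\mid\alpha(y)<1\}$ with $y$ regular and
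dominant \cite{Shi}. So $p=\epsilon y$ and $R=k\pm\epsilon$, with $k$
constant and $\epsilon$ small, give the ideal-Shi arrangements of
\cite{AT16}. Thus we have

\begin{cor}
If $W$ has no factor of type $E$, then the conings of all Shi-Catalan
arrangements and of all ideal-Shi arrangements of $W$ are inductively
free.
\end{cor}

\noindent{\em Remark.} The constant $1$ in (\ref{near}) cannot be
increased. In type $A_2$, let both simple roots take the value $1/3$ at
$p$, and let $R$ be slightly larger than $1/3$. Then $\A(p,R)$ consists
of three lines in general position, and its coning is not free.

\medskip

Part (i) contains the freeness theorems of \cite{Y,AT11,AT16}. It lets
the long and the short roots vary independently: one may add hyperplanes
to an equivariant Shi arrangement in one orbit while deleting hyperplanes
in the other. For constant $k$, the free arrangements between Shi and
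Catalan are characterized in \cite{ATr}, and bases for the Shi and
Catalan arrangements are given in \cite{Su}. The published results on
inductive freeness closest to (ii) concern type $A$ \cite{ER,Ath,NT},
rank two \cite{AT11}, and Weyl arrangements and their ideal
subarrangements \cite{BC,CRS}.

We do not decide inductive freeness in type $E$. The reduction in
Section 5 is valid there too, but we treat the resulting arrangements
only in the other types.

Several ideas come from earlier work. The reduction of (i) to rank two
follows \cite{Y,AT11}. Lemma \ref{multi} is a variant of the isomorphisms
in \cite{AY,Wa}. The filtration in Lemma \ref{gkm} is the Morse
filtration of GKM theory \cite{GZ}. The spaces of centers in Section 5
are translates of residual subspaces in the sense of \cite{HO}. Section 6
extends a type $A$ argument found in \cite{NT}.

Section 2 collects the tools. Sections 3 and 4 prove (i). Section 5
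reduces (ii) to certain centrally symmetric arrangements, which are
treated in Section 6 for the classical types and in Section 7 for $G_2$
and $F_4$.

\section{Basic concepts and their properties}

We use the terminology of \cite{OT}. Call an affine arrangement $\B$
{\bf free} if ${\bf c}\B$ is free, and let $\exp\B$ be the exponents of
${\bf c}\B$ with one $1$ removed. For $H\in\B$, let
$\B'=\B\setminus\{H\}$ and let $\B''$ be the restriction to $H$.

\begin{theorem}\label{add}
(Terao, see \cite[Theorems 4.46 and 4.51]{OT})
Any two of the following imply the third: $\B$ is free with exponents
$(d_1,\dots,d_n)$; $\B'$ is free with exponents
$(d_1,\dots,d_{n-1},d_n-1)$; $\B''$ is free with exponents
$(d_1,\dots,d_{n-1})$. If $\B$ and $\B'$ are free, all three hold for
suitable $d_i$.
\end{theorem}

The empty arrangement is {\bf inductively free}, and so is $\B$ if, for
some $H$, both $\B'$ and $\B''$ are inductively free and
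$\exp\B''\subset\exp\B'$. In that case ${\bf c}\B$ is inductively free in
the usual sense. Arrangements of dimension at most one are inductively
free. Freeness and inductive freeness are preserved by products, so we
may assume that $\Phi$ is irreducible.

For a multiplicity $m$, let $D(\A,m)$ be the module of derivations
$\theta$ of $S$ with $\theta(\alpha)\in\alpha^{m_\alpha}S$ for all
$\alpha\in\Phi_+$.

\begin{theorem}\label{yos}
(Yoshinaga \cite{Y})
A central arrangement of dimension at least four is free if its Ziegler
restriction to one of its hyperplanes is free and its localizations at
all nonzero points of that hyperplane are free.
\end{theorem}

\begin{theorem}\label{atw}
(Terao \cite{T}, Abe-Terao-Wakamiko \cite{ATW})
If $\Phi$ is irreducible and $k$ is equivariant, then $D(\A,2k)$ is free
and all its exponents are equal.
\end{theorem}

For an affine subspace $X$, let $\Phi(X)$ be the subsystem of roots that
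are constant and integral on $X$. Fix $k$. A linearly independent set
$J\subset\Phi$ is a {\bf frame} if it is a simple system of $\Phi(X)$,
where
\[
X=X_J=\{v\mid\beta(v)=k_\beta\ \ (\beta\in J)\}.
\]
Subsets of frames are frames. Let $X_0$ be the common kernel of $J$. For
an equivariant $R$, let $\rho(R)$ be the vector in the span of the
coroots of $J$ with $\beta(\rho(R))=R_\beta$ for $\beta\in J$. Thus
$X=\rho(k)+X_0$.

We say that $(p,R)$ {\bf lies over $J$} if it is near $k$, $R>0$, and
$p=\xi+\rho(k-R)$ with $\xi\in X_0$. Then $\A_J(p,R)$ denotes the set of
hyperplanes of $X$ of the form $H\cap X$ with $H\in\A(p,R)$.

Let $K$ be a hyperplane of $X$ with $\Phi(K)\ne\Phi(X)$. Then $\Phi(X)$
is a parabolic subsystem of corank one in $\Phi(K)$. So exactly two
simple systems $J\cup\{\gamma_+\}$ and $J\cup\{\gamma_-\}$ of $\Phi(K)$
contain $J$. We have $\gamma_-=-w_J\gamma_+$, where $w_J$ is the longest
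element for $J$. Hence $\gamma_-=-\gamma_+$ on $X_0$, and
\[
\kappa_K(R)=R_{\gamma_\pm}-\gamma_\pm(\rho(R))
\]
is independent of the sign. It is a nonzero linear function of $R$ with
nonnegative coefficients.

\begin{lemma}\label{slab}
Let $(p,R)$ lie over $J$ and let $\rho(k)+\eta\in K$. Then
$K\in\A_J(p,R)$ if and only if $\gamma(K)<\gamma(p)+R_\gamma$ for both
$\gamma=\gamma_\pm$, that is, if and only if
$|\gamma_+(\eta-\xi)|<\kappa_K(R)$.
\end{lemma}

\begin{proof}
Put $q=\rho(k)+\eta-p=\eta-\xi+\rho(R)$, so that $\beta(q)=R_\beta$ on
$J$. The support of a positive root contains a simple root of the same
orbit. Therefore, if $\alpha(q)\ge R_\alpha$ holds on a simple system,
then $\alpha(q)>R_\alpha$ for all its other positive roots. In
particular $|\alpha(q)|\ge R_\alpha$ on $\Phi(X)$. So
$K\notin\A_J(p,R)$ if and only if $|\alpha(q)|\ge R_\alpha$ on all of
$\Phi(K)$.

This holds if $\gamma(q)\ge R_\gamma$ for $\gamma=\gamma_+$ or
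$\gamma_-$. Conversely, if it holds, then $q$ is regular for $\Phi(K)$,
and the simple system for which $q$ is dominant contains $J$. So
$\gamma(q)\ge R_\gamma$ for one of $\gamma_\pm$.
\end{proof}

\section{The higher-dimensional cases}

We begin the proof of Theorem \ref{main} (i). The arrangement $\A(p,R)$
does not change if we first decrease the positive values of $R$, then
move $p$, and then raise the zero values of $R$, each time by a small
enough amount. After applying an element of $W$, we may thus assume that
$R>0$ and that $p$ is generic and dominant. Put
\[
r=R-k,\qquad L=\{\alpha\in\Phi_+\mid\alpha(p)<|r_\alpha|\}.
\]
Let $\varepsilon_\alpha$ be the sign of $r_\alpha$ for $\alpha\in L$, and
$0$ for the other positive roots. Then $\A(p,R)$ arises from the Shi
arrangement $\A^{[1-k,k]}$ by adding $H_{\alpha,-k_\alpha}$ where
$\varepsilon_\alpha=1$ and deleting $H_{\alpha,k_\alpha}$ where
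$\varepsilon_\alpha=-1$. The Ziegler restriction of its coning to the
hyperplane at infinity is $(\A,2k+\varepsilon)$.

For a finite-dimensional real $W$-module $U$, define
\[
M_U=\{f\in S\otimes U\mid(1-s_\alpha)f\in\alpha S\otimes U\ \
(\alpha\in L)\},
\]
where the reflection $s_\alpha$ acts on $U$ only.

\begin{lemma}\label{gkm}
If $\Phi$ is irreducible of rank at least three, then $M_U$ is free for
every $U$.
\end{lemma}

\begin{proof}
A graded direct summand of a free module is free, so it suffices to
treat the regular representation. Its module is
\[
M=\{f:W\to S\mid f(w)-f(s_\alpha w)\in\alpha S\ \ (\alpha\in L,\ w\in W)\}.
\]
List $W$ as $w_1,w_2,\dots$ so that, for $\alpha>0$, the element
$s_\alpha w$ precedes $w$ exactly when $w^{-1}\alpha<0$. Any order by
increasing length will do. Let $M_i$ consist of the $f$ that vanish at
$w_1,\dots,w_{i-1}$. Evaluation at $w_i$ identifies $M_i/M_{i+1}$ with
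$\mathfrak a_ig_i$, where $\mathfrak a_i$ is a homogeneous ideal and
$g_i$ is the product of the $\alpha\in L$ with $w_i^{-1}\alpha<0$. We
show that every $\mathfrak a_i$ equals $S$.

First consider the same construction for a root system of rank at most
two other than $G_2$. The claim is clear if $L$ is empty or the system
is a product of copies of $A_1$. Otherwise put $n=|L|$. The irreducible
modules are $V$ and the characters $\chi$. The module $M_V$ is the
derivation module of $n$ lines, with basis degrees $1$ and $n-1$. The
module $M_\chi$ is generated by the product of the $\alpha\in L$ with
$\chi(s_\alpha)=-1$. By comparing Hilbert series, it suffices to check
that the basis degrees of $M$ are the numbers $\deg g_i$. The inversion
sets are the initial and final segments of $\Phi_+$ in angular order.

For $A_2$ and $n=1,2,3$, both lists are $(0,0,0,1,1,1)$,
$(0,1,1,1,1,2)$ and $(0,1,1,2,2,3)$ respectively. For $B_2$, let
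$i_1,\dots,i_4$ be the values of the indicator function of $L$ at
$\alpha$, $2\alpha+\beta$, $\alpha+\beta$, $\beta$. Then $i_1\ge i_3$
and $i_4\ge i_2$. The numbers $\deg g_i$ are $0,i_1,i_1+i_2,i_4$ and
their complements to $n$. The basis degrees are $0,1,1,i_1+i_3$ and
their complements to $n$. The lists agree in each of the cases
$i_1=i_4=1$, $i_1=0$ and $i_4=0$.

Return to $\Phi$. Let $\mathfrak p$ be a prime ideal of height at most
two and put $\Psi=\Phi\cap\mathfrak p$. This subsystem has rank at most
two and is not $G_2$. After localizing at $\mathfrak p$, only the
conditions from $\Psi$ remain, so $M_{\mathfrak p}$ splits over the
cosets $W_\Psi w$. Choose $w$ in its coset with $w^{-1}\Psi_+>0$. Then
$u\mapsto uw$ identifies the summand, with its filtration, with a
localization of the module just treated. Hence
$(\mathfrak a_i)_{\mathfrak p}=S_{\mathfrak p}$, and so
$\mathrm{Ext}^1(\mathfrak a_i,S)=\mathrm{Ext}^2(S/\mathfrak a_i,S)=0$.

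By descending induction, assume that $M_{i+1}$ is free. Then
$M_i\cong M_{i+1}\oplus\mathfrak a_i$. The module $M_i$ is reflexive,
being the intersection of its localizations at the primes of height one.
So $\mathfrak a_i$ is reflexive, which forces $\mathfrak a_i=S$.
\end{proof}

\begin{lemma}\label{multi}
$D(\A,2k+\varepsilon)$ is isomorphic to $M_{U'}$ for some $W$-module $U'$.
\end{lemma}

\begin{proof}
By Theorem \ref{atw}, $D(\A,2k)=S\otimes U$, where the $W$-module $U$ is
the part of lowest degree. Localize at $(\alpha)$. Then $D(\A,m)$ has a
basis consisting of $\alpha^{m_\alpha}\partial_\alpha$, with
$\partial_\alpha$ normal to $\ker\alpha$, and of constant derivations
tangent to $\ker\alpha$. In $D(\A,2k)$ modulo $\alpha$, the first element
spans the $(-1)$-eigenspace of $s_\alpha$ and the others span the
$(+1)$-eigenspace. Since $s_\alpha$ acts trivially on $S/\alpha S$, these
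eigenspaces come from those of $U$.

Thus, locally, $D(\A,2k+1)$ is given by
$(1-s_\alpha)f\equiv0\pmod\alpha$, and $\alpha D(\A,2k-1)$ by
$(1+s_\alpha)f\equiv0\pmod\alpha$. Let $Q$ be the product of the
$\alpha$ with $\varepsilon_\alpha=-1$. Let $\chi$ be the character with
$\chi(s_\alpha)=-1$ exactly when $r_\alpha<0$. The reflexive modules
$Q\,D(\A,2k+\varepsilon)$ and $M_{U\otimes\chi}$ agree at all primes of
height one, so they are equal.
\end{proof}

Suppose that $\ell\ge3$. The Ziegler restriction is free by the two
lemmas. The localization at a nonzero point $v$ at infinity is the coning
of $\A(p,R)$ for the subsystem $\{\alpha\mid\alpha(v)=0\}$, which has
smaller rank. By Theorem \ref{yos} and induction, (i) is reduced to rank
two.

\section{The two-dimensional cases}

Let $k_l$ and $k_s$ be the values of $k$ on the long and the short roots.
Put $c=3k$, $2k_l+2k_s$ or $3k_l+3k_s$ in type $A_2$, $B_2$ or $G_2$
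respectively. The Shi arrangement is free with exponents $(c,c)$
\cite{AT11}. (If $k$ vanishes on an orbit, it is empty or of type $A_2$
or $A_1\times A_1$.)

Keep $p$ fixed. Starting near $r=0$, move $r$ to its final value, first
on the short roots and then on the long roots. Lines
$H=H_{\gamma,k_\gamma}$ are added or deleted one at a time, at moments
when $(p,R)$ lies over $\{\gamma\}$. By Theorem \ref{add}, it suffices to
show that the number $c+\nu$ of intersection points on $H$ is always one
of the current exponents.

Put $\sigma(\delta)=\pm1/2$ according to the sign of
$\delta(p)+r_\delta$. The inequalities in Lemma \ref{slab} read
$\delta(K)<k_\delta+\sigma(\delta)$. Let $\delta_\pm$ be the two roots
adjacent to $-\gamma$ in angular order, and write
$\delta_++\delta_-=-q\gamma$. The intersection points $K$ with
$\Phi(K)=\Phi$ number
\[
2k_{\delta_+}+qk_\gamma+\sigma(\delta_+)+\sigma(\delta_-).
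\]
The remaining points are as follows. For $B_2$ with $\gamma$ long, there
are $k_l$ points of type $A_1\times A_1$. For $G_2$ with $\gamma$ long,
there are $2k_l$ points of type $A_2$. For $G_2$ and any $\gamma$, let
$\gamma'$ be the positive root orthogonal to $\gamma$. The points of type
$A_1\times A_1$ have $\gamma'(K)\not\equiv k_\gamma\pmod2$. Their number
is $k_{\gamma'}$ if $k_l+k_s$ is even, and
$k_{\gamma'}+\varepsilon_{\gamma'}$ if it is odd. Altogether
\[
\nu=\sigma(\delta_+)+\sigma(\delta_-),
\]
with the extra term $\varepsilon_{\gamma'}$ in type $G_2$ when $k_l+k_s$
is odd.

Replacing $\varepsilon$ by $-\varepsilon$ exchanges additions with
deletions and negates every $\nu$. So we may assume that the short lines
(all lines, for $A_2$) are added. They give $\nu=0,1,1$ in turn. After
$j$ of them, the exponents minus $c$ are those in the first row of the
table. The other rows list the successive values of $\nu$ as the long
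lines are added or deleted.

\begin{center}
\begin{tabular}{l|c|c|c|c}
\hline
 & $j=0$ & $j=1$ & $j=2$ & $j=3$\\
\hline
exponents minus $c$ & $(0,0)$ & $(0,1)$ & $(1,1)$ & $(1,2)$\\
\hline
$B_2$, added & $0,1$ & $1,1$ & $1,1$ & \\
$B_2$, deleted & $0,-1$ & $0,0$ & $1,1$ & \\
\hline
$G_2$ even, added & $0,1,1$ & $1,1,1$ & $1,1,1$ & $1,1,1$\\
$G_2$ even, deleted & $0,-1,-1$ & $0,0,-1$ & $1,0,0$ & $1,1,1$\\
\hline
$G_2$ odd, added & $0,1,1$ & $1,1,2$ & $1,2,2$ & $2,2,2$\\
$G_2$ odd, deleted & $0,-1,-1$ & $0,0,0$ & $1,1,1$ & $2,2,2$\\
\hline
\end{tabular}
\end{center}

At each step $c+\nu$ is a current exponent, and the other exponent rises
or falls by one. This proves Theorem \ref{main} (i).

\section{The reduction of inductive freeness}

In this section $\Phi$ is of any type. Fix a frame $J$. The pairs over
$J$ form a convex open set with coordinates $(\xi,r)$, where $r=R-k$. By
Lemma \ref{slab}, a hyperplane $K$ enters or leaves $\A_J(p,R)$ exactly
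where $\gamma(K)=\gamma(p)+R_\gamma$ for one of $\gamma=\gamma_\pm$. By
(\ref{near}) this forces $\gamma(K)=k_\gamma$. So $J\cup\{\gamma\}$ is a
frame, $K=X_{J\cup\{\gamma\}}$, and the locus in question is the set of
pairs over $J\cup\{\gamma\}$. We call it a {\bf wall}. Its equation is
\[
\gamma(\xi)+\kappa_K(r)=0.
\]

Different roots $\gamma$ give different walls. Indeed, the equation holds
at $(\xi,r)=(-\eta,k)$ if and only if $\rho(k)+\eta\in K$, so it
determines $K$. The equations for $\gamma_+$ and $\gamma_-$ are not
proportional.

Consequently, the arrangements on the two sides of a generic point
$(p,R)$ of a wall differ by the single hyperplane $K$. They form a triple
$(\B,\B',\B'')$ with
\begin{equation}\label{triple}
\B''=\A_{J\cup\{\gamma\}}(p,R).
\end{equation}
Also, $\A_J(p,R)$ is unchanged by a small decrease of $r$ followed by a
smaller perturbation. So we may always take $(\xi,r)$ generic.

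\begin{lemma}\label{allfree}
Every $\A_J(p,R)$ is free.
\end{lemma}

\begin{proof}
For $J=\emptyset$ this is Theorem \ref{main} (i). Otherwise $(p,R)$ is a
generic point of a wall for $J\setminus\{\gamma\}$, where $\gamma\in J$.
The arrangements on both sides are free by induction. Apply
(\ref{triple}) and Theorem \ref{add}.
\end{proof}

Define the centrally symmetric arrangement
\[
\W_J(k)=\{K\subset X_J\mid\gamma_+(K)<k_{\gamma_+},\
\gamma_-(K)<k_{\gamma_-}\},
\]
where $K$ runs over the hyperplanes of $X_J$ with $\Phi(K)\ne\Phi(X_J)$.
In the notation of Lemma \ref{slab}, the condition is
$|\gamma_+(\eta)|<\kappa_K(k)$. In particular $\W_J(0)$ is empty.

\begin{prop}\label{red}
Assume that the arrangements $\A_{J'}(p,R)$ with $|J'|=|J|+1$ are
inductively free for all $k$.

(i) If $\W_J(k)$ is inductively free, so is every $\A_J(p,R)$.

(ii) Let $O$ be an orbit of roots disjoint from $J$, and let $k'$ be $0$
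on $O$ and equal to $k$ elsewhere. If $\W_J(k')$ is inductively free, so
is $\W_J(k)$. Moreover, $\W_J(k')$ is of the form $\A_J(p,R)$ for the
root system $\Phi\setminus O$.
\end{prop}

\begin{proof}
Choose $(\xi,r')$ in three steps. First let $r'_\alpha$ be small and
negative where $k_\alpha>0$. Then let $\xi$ be generic and much smaller.
Finally let $r'_\alpha$ be positive and smaller still where $k_\alpha=0$.
The number $\kappa_K(k)-|\gamma_+(\eta)|$ is an integer. So Lemma
\ref{slab} shows that the arrangement at $(\xi,r')$ is $\W_J(k)$. (When
$\kappa_K(k)=0$, the hyperplane $K$ is absent because $\xi$ is generic.)

(i) The walls are linear, so we may scale a given generic $(\xi,r)$
towards $0$ without changing its arrangement. We can then choose $r'$ as
above with $r'<r$ on every orbit. Move from $(\xi,r)$ to $(\xi,r')$ along
a segment, which we may take generic. Every $\kappa_K$ decreases, so
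hyperplanes are deleted one at a time. At each step $\B$ and $\B'$ are
free by Lemma \ref{allfree}, whence $\exp\B''\subset\exp\B'$ by Theorem
\ref{add}. By (\ref{triple}), $\B''$ is inductively free. Now read the
sequence backwards.

(ii) Neither $X_J$ nor $p$ depends on the values of $k$ and $r$ on $O$.
If $k>0$ on $O$, we may take $r'=-1/2$ on $O$ in the choice above. The
resulting pair is also near the function obtained by lowering $k$ by one
on $O$. So (i) and induction give the first assertion.

If $k=0$ on $O$, then $R$ may be taken as small as we like on $O$. Since
$\xi$ is generic, the roots in $O$ then contribute no hyperplane of
$X_J$. This gives the second assertion.
\end{proof}

Theorem \ref{main} (ii) is the case $J=\emptyset$ of the following
statement.

\begin{theorem}\label{strong}
If $\Phi$ is irreducible and not of type $E$, then every $\A_J(p,R)$ is
inductively free.
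\end{theorem}

We prove it for all these types together, by induction on $d=\dim X_J$.
The case $d\le1$ is trivial, so let $d\ge2$. By Proposition \ref{red}
(i), only $\W_J(k)$ has to be treated. If $J=\emptyset$, apply
Proposition \ref{red} (ii) to each orbit in turn to reach the empty
arrangement. In particular, we may now use that the extended Catalan
arrangements of type $D_n$ are inductively free for $2\le n\le d$.

\section{The classical types}

Write $\langle u,v\rangle=\{u,u+1,\dots,v\}$, which is empty when
$v=u-1$. Take the following data: intervals $I_i=\langle u_i,v_i\rangle$
$(1\le i\le d)$ with integral lengths $n_i=v_i-u_i\ge0$; integers $a,b$
of opposite parity; a sign $\tau=\pm1$; and a set $T$ of {\bf marked}
indices. Let $\tau_i=\tau$ for $i\in T$ and $\tau_i=0$ otherwise. Put
\[
A_i=\langle u_i-\tfrac a2,\,v_i+\tfrac a2\rangle,\qquad
B_i=\langle u_i-\tfrac b2,\,v_i+\tfrac b2+\tau_i\rangle .
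\]
We require
\begin{equation}\label{size}
n_i+a+1\ge0,\qquad n_i+b+1+\tau_i\ge0 .
\end{equation}
If $\tau=-1$, we also require that $a>b$, and that either $b<0$, or $b=0$
and all $n_i=0$. The associated {\bf interval arrangement} in $\R^d$ is
\[
x_i-x_j\in I_i-I_j,\qquad x_i+x_j\in I_i+I_j\quad(i<j),\qquad
x_i\in A_i\cup B_i .
\]
We work up to translations and sign changes of the coordinates.

Put $[s]=\{-s,-s+2,\dots,s\}$, which is empty for $s<0$. Suppose that the
intervals are centered at $0$ and that every marked $B_i$ is empty, with
$\tau=1$. In the coordinates $z_i=2x_i$ the arrangement is then
\begin{equation}\label{cent}
z_i\pm z_j\in[n_i+n_j],\qquad z_i\in[n_i+a]\cup[n_i+b].
\end{equation}

\begin{prop}\label{int}
Every interval arrangement of dimension at most $d$ is inductively free.
In dimension $d$, with $t=|T|$ and $e=2\sum n_i+a+b+1$, its exponents are
\[
e+(1+t,3,\dots,2d-1)\ \ (\tau=1),\qquad
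e+(1,3,\dots,2d-3,2d-1-t)\ \ (\tau=-1).
\]
\end{prop}

\begin{proof}
In dimension one there are $e+1+\tau t$ points. We use induction on the
dimension and then on the number of hyperplanes. If $T=\emptyset$, we
take $\tau=1$.

We shall fix an index $i$ and delete some of the hyperplanes
\[
E_j^+:\ x_i+x_j=v_i+v_j,\qquad E_j^-:\ x_i-x_j=v_i-u_j,\qquad
F_c:\ x_i=v_i+c/2,
\]
where $c\in\{a,b,b+2\}$. Each $E_j^+$ is deleted before $E_j^-$. In the
cases below the restrictions are interval arrangements, as follows.

\smallskip
{\em Restriction to $E_j^\pm$.} Normalize the coordinates so that the
hyperplane is $x_i=x_j=x$, with $I_i=\langle-n_i,0\rangle$ and
$I_j=\langle0,n_j\rangle$. The hyperplanes involving a third index give
those of the merged interval $\langle-n_i,n_j\rangle$. The values deleted
earlier are restored because $0\in I_j$.

The hyperplanes $x_i+x_j\in I_i+I_j$ give
$2x\in\langle-n_i,n_j\rangle$, where $n_j$ is omitted in the case of
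$E_j^-$. By (\ref{size}), these points fill any gap between $A_i$ and
$A_j$ and between $B_i$ and $B_j$. (If $F_a$ is already deleted, we use
$n_i+a\ge0$.) They go beyond the unmarked sets of the merged interval
only when $n_j+b=-2$ and $2x=n_j$.

So $a$, $b$ and $e$ are unchanged. If $j\notin T$, the merged index is
unmarked. If $\tau=1$, $j\in T$ and $B_j=\emptyset$, it is marked for
$E_j^+$ and unmarked for $E_j^-$. If $\tau=-1$ and $j\in T$, it is
unmarked for $E_j^+$, which glues the short end of $B_j$, and marked for
$E_j^-$.

\smallskip
{\em Restriction to $F_c$.} In all cases below $n_i+c\ge0$. The
hyperplanes joining $i$ and $j$ give
$x_j\in I_j\pm\langle c/2,c/2+n_i\rangle$, possibly without the values
$u_j+c/2$ and $v_j-c/2$. Any gap between these two intervals lies in
$A_j$ or $B_j$. So we obtain the whole of
$\langle u_j-c/2-n_i,\,v_j+c/2+n_i\rangle$.

Thus the index $i$ disappears. If $c=a$, then $a$ becomes $a+2n_i$ and
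the other marks remain. Otherwise $b$ becomes $c+2n_i$ and all marks
disappear.

\smallskip
In each of the following cases, the proposition follows by reading the
deletions backwards. All exponents are written with $e$ subtracted.

\smallskip
{\bf (1)} {\em $\tau=1$, and $B_i\ne\emptyset$ for some $i\in T$.} Delete
$F_{b+2}$. This removes the mark of $i$, and the restriction has
exponents $(3,\dots,2d-1)$.

\smallskip
{\bf (2)} {\em $\tau=1$, all marked $B_j$ are empty, and $n_i\ge1$ for
some $i\notin T$.} We may assume $n_i+a\ge0$. If $T=\emptyset$, exchange
$a$ and $b$ if necessary. Otherwise $n_i>n_j$ for $j\in T$, and
(\ref{size}) applies. Delete in the following order.

\begin{center}
\begin{tabular}{c|c|c}
\hline
deleted hyperplanes & exponents of the restriction & exponent lowered\\
\hline
all $E_j^+$; $E_j^-$ $(j\notin T)$; $F_a$ & $(1+t,3,\dots,2d-3)$ & $2d-1\to t$\\
$E_j^-$ $(j\in T)$ & $(t,3,\dots,2d-3)$ & $1+t\to1$\\
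$F_b$, if $B_i\ne\emptyset$ & $(1,3,\dots,2d-3)$ & $t\to t-1$\\
\hline
\end{tabular}
\end{center}

What remains is the interval arrangement with $v_i$ lowered by one, where
$i$ becomes marked if $B_i$ was empty. Its value of $e$ is smaller by
two, and the table ends at its exponents.

\smallskip
{\bf (3)} {\em $T=\emptyset$ and all $n_i=0$.} The arrangement is
$x_i=\pm x_j$, $x_i\in Z$, where $Z=-Z$ contains $0$ and has $e+1$
elements. Delete the $e+2d-1$ hyperplanes involving $x_d$. Each
restriction is the same arrangement in $d-1$ variables.

\smallskip
{\bf (4)} {\em $\tau=1$, all indices are marked and all $B_i$ are empty.}
Then every $n_i$ equals $n=-b-2$. If $n+a=-1$, this is the extended
Catalan arrangement of type $D_d$. It is inductively free, with exponents
$(1+d,3,\dots,2d-1)$ by \cite{Y}. Otherwise $n+a\ge1$, and the same
arrangement is given by $\tau=-1$ and $b+2$ in place of $b$, with all
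indices marked. The two formulas for the exponents agree, and we use (5).

\smallskip
{\bf (5)} {\em $\tau=-1$.} Choose $i\in T$ and delete as follows.

\begin{center}
\begin{tabular}{c|c|c}
\hline
deleted hyperplanes & exponents of the restriction & exponent lowered\\
\hline
$E_j^+$ $(j\in T)$ & $(1,\dots,2d-5,2d-1-t)$ & $2d-3\to2d-2-t$\\
the other $E_j^\pm$ & $(1,\dots,2d-5,2d-2-t)$ & $2d-1-t\to0$\\
$F_a$, if $n_i\ge1$ & $(1,\dots,2d-5,2d-2-t)$ & $0\to-1$\\
\hline
\end{tabular}
\end{center}

If $n_i\ge1$, what remains is the interval arrangement with $v_i$ lowered
by one and $i$ unmarked. If $n_i=0$, then $b=0$ and all lengths are zero.
What remains is then the product of $e$ points on a line and the interval
arrangement without $i$. In both cases the table ends at the right
exponents.
\end{proof}

We now identify $\W_J(k)$. Use the standard coordinates $e_i$. Write $k$
also for its value on the roots $e_i-e_j$, and let $k'$ be its value on
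$e_i$ or $2e_i$. After a signed permutation, the nonconstant coordinates
on $X_J$ form blocks. Within a block, consecutive coordinates differ by
$k$. The constant coordinates are nonnegative elements of $\frac12\Z$.
Let $x_i$ be the mean of the $i$-th block and $q_i$ its size.

If $k=0$, only hyperplanes $x_i=\mathrm{const}$ can occur, and $\W_J(k)$
is a product. So let $k\ge1$ and put $n_i=q_ik-1$. For a hyperplane
$x_i-x_j=\mathrm{const}$, the root $\gamma_+$ is the lowest coordinate of
block $i$ minus the highest of block $j$. This gives
$z_i-z_j\in[n_i+n_j]$, and the sums are similar.

\smallskip
{\bf (A)} In type $A$ only the differences occur. The arrangement
$x_i-x_j\in I_i-I_j$ in $\R^g$ is inductively free with exponents
$(0,N+1,\dots,N+g-1)$, where $N=\sum n_i$ \cite{NT}. Indeed, if
$n_i\ge1$, delete all $E_j^-$ as above. If all $n_i=0$, argue as in (3).

\smallskip
{\bf (B), (C), (D)} Consider a hyperplane $x_i=\mathrm{const}$, and let
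$v\in\frac12\Z$ be the value on it of the lowest coordinate of block $i$.
The inequality $\gamma_+(K)<k_{\gamma_+}$ is the first of the following
that applies:
\begin{itemize}
\item $v<w+k$, if there are constant coordinates congruent to $v$ modulo
$\Z$ and $w$ is the largest of them;
\item $2v<k'$ in type $C$, or $v<k'$ in type $B$ when $v\in\Z$;
\item $v<0$, where $\gamma_+$ is the sum of the two lowest coordinates
of the block.
\end{itemize}
In the last case a block of size one contributes nothing, which agrees
with the formula that follows.

In each of the two classes of $v$ modulo $\Z$, the inequality reads
$v\le v_0$, where $v_0\ge-1$ does not depend on $i$. This gives
$z_i\in[n_i+c]$ with $c=2v_0-k+1$. Let $b$ be the value of $c$ for
$v\in\Z$, and $a$ its value for the other class. Then $n_i+a\ge-1$ and
$n_i+b\ge-2$. Mark the indices with $n_i+b=-2$. Then $\W_J(k)$ is the
interval arrangement (\ref{cent}). This completes the induction step for
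the classical types.

\section{The types $G_2$ and $F_4$}

{\bf (G)} Since $d\ge2$, we have $J=\emptyset$. This case was settled in
Section 5.

\medskip
{\bf (F)} Suppose first that all roots of $J$ have the same length.
Proposition \ref{red} (ii) removes the other orbit and leaves a root
system of type $D_4$, which has just been treated.

It remains to consider $d=2$, with $J$ consisting of one long and one
short root. Take the roots $\pm e_i\pm e_j$, $\pm e_i$ and
$\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. Write $k$ and $m$ for the
parameters of the long and the short roots. We may assume
$(k,m)\ne(0,0)$. Up to $W$ there are two cases. All congruences below are
modulo $2$.

\medskip
{\bf (F-i)} $J=\{e_3-e_4,\,e_4\}$. Put $z_1=e_1+e_2$ and $z_2=e_1-e_2$.
For a line $e_1=\mathrm{const}$ we have $\gamma_+=e_1-e_3$. For a line
$z_1=\mathrm{const}$ we have $\gamma_+=\frac12(e_1+e_2-e_3-e_4)$ if
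$z_1\equiv k$, and $\gamma_+=e_1+e_2$ otherwise. By symmetry, $\W_J$ is
\[
z_1\pm z_2\in[4k+2m-2],\qquad z_1,z_2\in[k+4m-2]\cup[k-1].
\]
This is (\ref{cent}) with $n_1=n_2=2k+m-1$ and no marks.

\medskip
{\bf (F-ii)} $J=\{e_2-e_3,\,e_4\}$. Put $x=e_1$ and $y=e_2+e_3$. The
lines of $\W_J$ are as follows, where $\gamma_+$ refers to the upper
sign.

\begin{center}
\begin{tabular}{l|l|l}
\hline
lines & parameter & $\gamma_+$\\
\hline
$2x\pm y\in[A]$ & $A=3k-2$ & $e_1+e_3$\\
$x\pm y\in[B]$ & $B=3m-2$ & $\frac12(e_1+e_2+e_3-e_4)$\\
$y\in[C]$ & $C=3k+2m-2$ & $e_3-e_4$\\
$y\in[C']$ & $C'=k-1$ & $e_2+e_3$\\
$x\in[D]$ & $D=k+3m-2$ & $\frac12(e_1-e_2+e_3-e_4)$\\
$x\in[D']$ & $D'=k+m-1$ & $e_1-e_4$\\
\hline
\end{tabular}
\end{center}

If $m=0$, this is (\ref{cent}) with $(z_1,z_2)=(2x,y)$ and
$(n_1,n_2,a,b)=(k-1,2k-1,k-1,-k)$.

Let $m\ge1$. If $k=0$, it is (\ref{cent}) with $(z_1,z_2)=(x,y)$ and
$(n_1,n_2,a,b)=(2m-1,m-1,m-1,-m)$, so its exponents are $(6m-3,6m-1)$.

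For $k\ge1$ put $N=6k+6m$. We prove by induction on $k$ that $\W_J$ is
inductively free with exponents $(N-5,N-1)$. Each step of the table below
deletes the outermost lines of one family, and so lowers its parameter by
two. In terms of the current parameters, the intersection points on such
a line are as follows.
\begin{itemize}
\item On $y=C$: $x\in[B+C]$, and the integers of the other parity with
$|x|\le(A+C)/2$.
\item On $y=C'$: $x\in[D]$, $x\in[B+C']$ and $2x\in[A+C']$.
\item On $x=D'$: $y\in[A+2D']$ and $y\in[B+D']$.
\item On $x=D$: $y\in[A+2D]$ and $y\in[C']$.
\item On $2x+y=A$: the integers $x\equiv D$ from $-D$ to $A+B$; the
integers $x\not\equiv D$ from $-D'$ to $(A+C)/2$; the $x\in\frac12+\Z$
from $1/2$ to $(A+C')/2$; and the nonintegral $x\in\frac13(A+[B])$.
\end{itemize}
These sets are found by substituting the equation of the line into the
six families. In the last case, the lines $2x-y=\pm A$ give $x=0$ and
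$x=A/2$, and both points lie on lines that are not deleted in that step.
By the symmetries $(x,y)\mapsto(\pm x,\pm y)$, all lines deleted in one
step therefore carry the same number of points. The last column gives the
exponents before the step, minus $N$.

\begin{center}\footnotesize
\begin{tabular}{l|l|c}
\hline
deleted lines & number of intersections & exponents\\
\hline
$C=3k+2m-2$ & $(3k+5m-3)+(3k+m-2)=N-5$ & $(-5,-1)$\\
$A=3k-2$ & $(2k+3m-2)+(2k+m-1)+(2k-1)+(2m-1)=N-5$ & $(-5,-3)$\\
$C'=k-1$ & $(k+3m-1)+(k+3m-2)+(4k-4)=N-7$ & $(-7,-5)$\\
$D'=k+m-1$ & $(5k+2m-5)+(k+4m-2)=N-7$ & $(-7,-7)$\\
$C=3k+2m-4$ & $(3k+5m-5)+(3k+m-4)=N-9$ & $(-9,-7)$\\
$D=k+3m-2$ & $(5k+6m-7)+(k-2)=N-9$ & $(-9,-9)$\\
$A=3k-4$ & $(2k+3m-4)+(2k+m-3)+(2k-3)+(2m-1)=N-11$ & $(-11,-9)$\\
$C=3k+2m-6$ & $(3k+5m-7)+(3k+m-6)=N-13$ & $(-13,-11)$\\
$A=3k-6$ & $(2k+3m-5)+(2k+m-4)+(2k-4)+2m=N-13$ & $(-13,-13)$\\
\hline
\end{tabular}
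\end{center}

If $k=1$, stop after two steps. What remains is (\ref{cent}) with
$(n_1,n_2,a,b)=(2m-1,m-1,m,1-m)$, whose exponents are $(N-7,N-5)$.

If $k\ge2$, the nine steps lead to $\W_J$ for $(k-2,m)$. For $k\ge3$ its
exponents are $(N-17,N-13)$, and the last step deletes four lines. For
$k=2$ they are $(N-15,N-13)$, and the last step deletes two lines.

In every case, reading the table upwards and applying Theorem \ref{add}
shows that $\W_J$ is inductively free with exponents $(N-5,N-1)$. This
proves Theorem \ref{strong}, and with it Theorem \ref{main}.

\begin{thebibliography}{ATW}
\bibitem[AT1]{AT11} T. Abe and H. Terao, The freeness of Shi-Catalan
arrangements. European J. Combin. 32 (2011); arXiv:1012.5884.
\bibitem[AT2]{AT16} T. Abe and H. Terao, Free filtrations of affine Weyl
arrangements and the ideal-Shi arrangements. J. Algebraic Combin. 43
(2016); arXiv:1405.6379.
\bibitem[ATW]{ATW} T. Abe, H. Terao and A. Wakamiko, Equivariant
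multiplicities of Coxeter arrangements and invariant bases. Adv. Math.
230 (2012).
\bibitem[ATr]{ATr} T. Abe and T. N. Tran, Worpitzky-compatible sets and
the freeness of arrangements between Shi and Catalan. arXiv:2403.17274.
\bibitem[AY]{AY} T. Abe and M. Yoshinaga, Coxeter multiarrangements with
quasi-constant multiplicities. J. Algebra 322 (2009); arXiv:0708.3228.
\bibitem[Ath]{Ath} C. A. Athanasiadis, On free deformations of the braid
arrangement. European J. Combin. 19 (1998).
\bibitem[BC]{BC} M. Barakat and M. Cuntz, Coxeter and crystallographic
arrangements are inductively free. Adv. Math. 229 (2012);
arXiv:1011.4228.
\bibitem[CRS]{CRS} M. Cuntz, G. R\"ohrle and A. Schauenburg, Arrangements
of ideal type are inductively free. Internat. J. Algebra Comput. 29
(2019).
\bibitem[ER]{ER} P. H. Edelman and V. Reiner, Free arrangements and
rhombic tilings. Discrete Comput. Geom. 15 (1996).
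\bibitem[GZ]{GZ} V. Guillemin and C. Zara, 1-skeleta, Betti numbers, and
equivariant cohomology. Duke Math. J. 107 (2001).
\bibitem[HO]{HO} G. J. Heckman and E. M. Opdam, Yang's system of
particles and Hecke algebras. Ann. of Math. 145 (1997).
\bibitem[NT]{NT} N. Nakashima and S. Tsujie, Freeness for restriction
arrangements of the extended Shi and Catalan arrangements.
arXiv:2111.03585.
\bibitem[OT]{OT} P. Orlik and H. Terao, Arrangements of Hyperplanes.
Springer, 1992.
\bibitem[Sh]{Shi} J.-Y. Shi, The number of $\oplus$-sign types. Quart. J.
Math. Oxford 48 (1997).
\bibitem[Su]{Su} D. Suyama, Uniform operator formulas for bases of
extended Catalan and Shi arrangements. arXiv:2612.05676.
\bibitem[T]{T} H. Terao, Multiderivations of Coxeter arrangements.
Invent. Math. 148 (2002).
\bibitem[W]{Wa} A. Wakamiko, Bases for the derivation modules of
two-dimensional multi-Coxeter arrangements and universal derivations.
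Hokkaido Math. J. 40 (2011).
\bibitem[Y]{Y} M. Yoshinaga, Characterization of a free arrangement and
conjecture of Edelman and Reiner. Invent. Math. 157 (2004).
\end{thebibliography}

\end{document}
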